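\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Gmh}{\widehat{\mathbf{G}}_m}

\title{On the reduction of Kummer varieties\\ in residue characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

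\begin{abstract}
We determine which Kummer varieties of dimension $g\geq 3$ have good reduction in residue characteristic $2$: the cohomology must be unramified, and the reduction of the Abelian variety must have $2$-rank at least $g-1$. If the $2$-rank is smaller, then no birational model acquires good reduction over any finite extension, in contrast with the case of Kummer surfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\Og_K$ with uniformiser $\pi$. We assume that its fraction field $K$ has characteristic $0$, and that its residue field $k$ is algebraically closed of characteristic $2$. We write $\overline K$ for an algebraic closure of $K$ and $\ell$ for an odd prime. The varieties whose reduction we study are the following.

\begin{definition}
Let $A$ be an Abelian variety of dimension $g\geq 2$ over a field of characteristic $0$, and let $\iota$ be its sign involution. The \emph{Kummer variety} $\Kum(A)$ is the quotient by $\iota$ of the blow-up of $A$ along $A[2]$.
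\end{definition}

The variety $\Kum(A)$ is smooth and projective, and it does not change if $A$ is replaced by a quadratic twist. We say that a smooth proper $K$-variety has \emph{good reduction} if it is the generic fibre of a smooth proper algebraic space over $\Og_K$. It has \emph{potentially good reduction} if this holds after a finite extension of $K$. If $A$ has potentially good reduction, we denote by $r(A)$ the $2$-rank of the resulting Abelian variety over $k$, so that the latter has $2^{r(A)}$ points killed by $2$.

If $\Kum(A)$ has good reduction, then the Galois representation $H^2(\Kum(A)_{\overline K},\Q_\ell)$ is unramified, and this forces a quadratic twist of $A$ to have good reduction. In odd residue characteristic the converse is easy, because the Kummer construction can be carried out on the Abelian scheme. In residue characteristic $2$ the $2$-torsion sections collide, and the quotient acquires wild singularities. For $g=2$, it is nevertheless true that $\Kum(A)$ has potentially good reduction whenever $A$ does. This was proved by Lazda and Skorobogatov \cite{LS} for $r(A)\geq 1$, together with an exact criterion over $K$, and by Matsumoto \cite{Mat} for $r(A)=0$. We settle the problem in all higher dimensions, where the answer turns out to be different.

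\begin{theorem}\label{introthm}
Let $A$ be an Abelian variety of dimension $g\geq 3$ over $K$.\\
(i) The variety $\Kum(A)$ has good reduction if and only if $H^2(\Kum(A)_{\overline K},\Q_\ell)$ is unramified and $r(A)\geq g-1$. In this case it has a smooth projective model over $\Og_K$.\\
(ii) Suppose that $A$ has potentially good reduction and that $r(A)\leq g-2$. Then no smooth proper variety birational to $\Kum(A)$ has good reduction, over $K$ or over any finite extension of $K$.
\end{theorem}

The full statement is Theorem \ref{mainthm}. For example, let $E$ and $E'$ be elliptic curves with good reduction, that of $E$ being supersingular. Then $\Kum(E\times E)$ has potentially good reduction, whereas no birational model of $\Kum(E\times E\times E')$ does, although all the cohomology of this threefold is potentially unramified. On the other hand, if $2$ is a uniformiser of $\Og_K$, then the condition on $r(A)$ is automatic, and we obtain a criterion of N\'eron--Ogg--Shafarevich type (Corollary \ref{unramcor}). To our knowledge, neither the existence nor the non-existence statement was previously available for any $g\geq 3$.

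The singularities of Kummer varieties in characteristic $2$ are studied in \cite{Kat} for $g=2$ and in \cite{Schi} for higher $g$; for further results on surfaces in mixed characteristic, see \cite{Schr, Zhao}. Our smooth models are obtained by blowing up the $2$-torsion sections one after another. This is also the strategy of \cite{LS}, where the blow-ups take place on the quotient and are controlled by the theory of rational double points. We blow up the Abelian scheme instead, and use a criterion of Kir\'aly and L\"utkebohmert \cite{KL}. In doing so we follow Totaro's resolution of $\mathbf G_m^3/\pm1$ over $\mathbf F_2$ \cite{Tot}. The obstruction behind part (ii) compares the weight function of Musta\c{t}\u{a} and Nicaise \cite{MN} with the logarithmic different (see \cite{CTT, Tem}). Its proof relies on inversion of adjunction in mixed characteristic \cite{MSTWW}.

\section{Involutions on smooth schemes}

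All involutions in this section are defined over $\Og_K$, and we use the letter $\iota$ also for their action on functions. The \emph{fixed scheme} of $\iota$ is the closed subscheme whose ideal, the \emph{fixed ideal}, is generated on invariant affine open subsets by the functions $\iota f-f$. It is enough to let $f$ run through a set of generators of the algebra, or of topological generators in the case of a complete local ring.

\subsection{Fixed schemes of codimension one}

The first lemma is the case of order $2$ of the criterion of \cite{KL}. We include the short proof.

\begin{lemma}\label{KLlem}
Let $\sY$ be a smooth projective $\Og_K$-scheme with an involution $\iota$ whose fixed scheme is an effective Cartier divisor. Then $\sY/\iota$ is smooth and projective over $\Og_K$.
\end{lemma}

\begin{proof}
The quotient is projective, and $\sY\to\sY/\iota$ is \'etale away from the fixed scheme. Let $B$ be the local ring at a point of the fixed scheme. The fixed ideal of $B$ is invertible, so it is generated by a single element $\iota z-z$. For $b\in B$, the element $\beta:=(\iota b-b)/(\iota z-z)$ lies in $B$, and both $\beta$ and $b-\beta z$ are invariant. Hence $B=B^\iota\oplus B^\iota z$. Thus $\sY\to\sY/\iota$ is finite and faithfully flat, and smoothness over $\Og_K$ descends along it.
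\end{proof}

\begin{lemma}\label{sectionlem}
Let $\sY$ be a smooth $\Og_K$-scheme with an involution $\iota$, and let $Z\subseteq \sY$ be a section whose generic point is an isolated fixed point of $\sY_K$. Suppose that, near $Z$, the fixed ideal is $\epsilon I_Z$, where $\epsilon$ is a function and $I_Z$ is the ideal of $Z$. Then, on the blow-up of $\sY$ along $Z$, the fixed scheme is a Cartier divisor near the exceptional divisor.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_g$ be a regular sequence generating $I_Z$ at the closed point of $Z$. Then $\iota z_i-z_i=\epsilon z_i'$, where the $z_i'$ again generate $I_Z$. Since $Z_K$ is an isolated fixed point, $\iota$ acts as $-1$ on $I_Z/I_Z^2$. It follows that $z_i'=\lambda z_i+q_i$ with $q_i\in I_Z^2$, where $\lambda=-2/\epsilon|_Z$ is a unit of $\Og_K$ independent of $i$.

On the chart of the blow-up given by $z_i=z_1\zeta_i$, write $q_i=z_1^2q_i'$. The function $u:=\iota z_1/z_1=1+\epsilon(\lambda+z_1q_1')$ restricts to $-1$ on the exceptional divisor, and
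$$\iota z_1-z_1=\epsilon z_1(\lambda+z_1q_1'),\qquad \iota\zeta_i-\zeta_i=\epsilon z_1(q_i'-\zeta_iq_1')/u.$$
So the fixed ideal is $(\epsilon z_1)$ along the exceptional divisor. The other charts are symmetric.
\end{proof}

\subsection{A normal form for the sign involution}

From here until the end of Section \ref{obstructionsec}, we let $\sA$ be an Abelian scheme over $\Og_K$ of relative dimension $g\geq 2$, with generic fibre $A$, and we assume that all points of $A[2]$ are $K$-rational. We put $r:=r(A)$, and we write $R$ for the completed local ring of $\sA$ at the origin of $\sA_k$.

\begin{lemma}\label{normalformlem}
Suppose that $r\geq g-1$, and put $n:=g-1$ and $N:=2^{g-r+1}\in\{2,4\}$. Then there is an isomorphism $R\cong\Og_K[[s,x_1-1,\dots,x_n-1]]$ under which $\iota x_i=x_i^{-1}$ and
$$s-\iota s=u\cdot (s-e_1)\cdots(s-e_N).$$
Here $u\in\Og_K[[s]]^\times$, and $e_1=0,e_2,\dots,e_N$ are distinct elements of $\pi\Og_K$.
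\end{lemma}

\begin{proof}
We identify connected $2$-divisible groups with divisible formal Lie groups \cite[Proposition 1]{Tate}. The formal group $G$ of $\sA$ has dimension $g$ and height $2g-r$. As $k$ is algebraically closed, its multiplicative part is $\Gmh^r$. We may therefore choose a subgroup $T\cong\Gmh^n$ such that $E:=G/T$ is a formal Lie group of dimension $1$ and height $g-r+1$.

Let $s$ be a coordinate on $E$ vanishing at the origin. The ideal $(s-\iota s)$ of $\Og_K[[s]]$ defines $E[2]$. This group scheme has order $N$, and its generic fibre is constant because it is a quotient of $G[2]$. The formula for $s-\iota s$ now follows from Weierstrass preparation.

To construct the $x_i$, choose a complement of $T[2](K)$ in $G[2](K)$, and let $\Gamma\subseteq G[2]$ be its schematic closure. Multiplication by $2$ factors as
$$G\overset{q}{\longrightarrow}G':=G/\Gamma\overset{\phi}{\longrightarrow}G.$$
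The homomorphism $\mu_2^n=T[2]\to\ker\phi$ induced by $q$ is an isomorphism on generic fibres. Its Cartier dual is a finite birational morphism from a flat $\Og_K$-scheme to the normal scheme $(\Z/2\Z)^n_{\Og_K}$, hence an isomorphism. Thus $\phi$ is a $\mu_2^n$-torsor. As $R$ is local, there is a unit $y_i$ on $G'$ which transforms according to the $i$-th character of $\mu_2^n$. The same holds for $\iota y_i$, because $\iota$ commutes with translation by $2$-torsion points. Therefore $x_i:=y_i/\iota y_i$ descends along $\phi$ to an element of $R$. It takes the value $1$ at the origin and satisfies $\iota x_i=x_i^{-1}$.

Let $t_1,\dots,t_n$ be the standard characters of $T$. The pull-back of $y_i$ along $q|_T$ has the form $t_i\psi_i(t_1^2,\dots,t_n^2)$ for some unit $\psi_i$ on $T$. Hence $x_i|_T=t_i\psi_i/\iota\psi_i$. In characteristic $2$, the involution acts trivially on the cotangent space at the origin, so $x_i|_{T_k}$ and $t_i$ have the same differential there. Consequently $ds,dx_1,\dots,dx_n$ form a basis of the cotangent space of $G_k$.
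\end{proof}

\subsection{Blowing up the $2$-torsion sections}

Blowing up a section of a smooth projective $\Og_K$-scheme produces another smooth projective $\Og_K$-scheme, on which the strict transform of any other section is again a section. If the centre is fixed by an involution, then the involution lifts.

\begin{proposition}\label{existenceprop}
Suppose that $r\geq g-1$. Blow up (the strict transforms of) all $2$-torsion sections of $\sA$ successively. If this is done in a suitable order, then the fixed scheme of $\iota$ becomes a Cartier divisor; if $r=g$, any order will do. In particular, $\Kum(A)$ has a smooth projective model over $\Og_K$.
\end{proposition}

\begin{proof}
The last assertion follows from the first by Lemma \ref{KLlem}. Translations by $2$-torsion sections commute with $\iota$ and permute the fixed points of $\sA_k$ transitively. So it suffices to treat the sections through the origin of $\sA_k$, and we may compute after base change to $\Spec R$.

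In the coordinates of Lemma \ref{normalformlem}, these sections are $(e_j,\pm1,\dots,\pm1)$. We first blow up $(e_j,1,\dots,1)$ for $j=1,\dots,N-1$, in this order. We claim that afterwards, at every closed point above the origin, the fixed ideal has the form $\epsilon J$. Here $\epsilon\neq 0$, and $J$ is either the unit ideal or the ideal of a section on which $\epsilon$ does not vanish identically.

Grant this for the moment. The generic points of the remaining $2$-torsion sections are exactly the isolated fixed points of the generic fibre. Hence these sections are the ones defined by the ideals $J$, and they are pairwise disjoint. By Lemma \ref{sectionlem}, blowing them up makes the fixed scheme Cartier. If $r=g$, then $N=2$, so only one section is blown up at the first stage. By translation it can be any of the sections through the given point, so the order is arbitrary. It remains to prove the claim.

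\emph{Step 1: Auxiliary power series.} For $0\leq j\leq N$, put
$$P_j:=(s-e_1)\cdots(s-e_j),\qquad c_j:=\iota P_j/P_j\in\Og_K[[s]]^\times.$$
The derivative of $\iota s$ at each $e_i$ equals $-1$. Hence $c_j(e_i)=-1$ for $i\leq j$, and $c_j(e_i)=1$ for $i>j$. In particular,
$$\alpha_j:=(1+c_j)/P_j$$
lies in $\Og_K[[s]]$. Let $j\leq N-1$. Differentiating $s-\iota s=uP_N$ at $e_{j+1}$, we find
$$\alpha_j(e_{j+1})=\frac{2}{P_j(e_{j+1})}=u(e_{j+1})\prod_{i>j+1}(e_{j+1}-e_i).$$
So $\alpha_j$ is a unit for $j=N-1$, and a non-unit for $j\leq N-2$. Finally, the functions $y_{j,i}:=(x_i-1)/P_j$ satisfy $\iota y_{j,i}=-y_{j,i}/(c_jx_i)$, and therefore
\begin{equation}\label{yeq}
\iota y_{j,i}-y_{j,i}=-\frac{P_j\,y_{j,i}\,(\alpha_j+c_jy_{j,i})}{c_jx_i}.
\end{equation}

\emph{Step 2: Charts.} Let $U_j:=\Spec R[y_{j,1},\dots,y_{j,n}]$, so that $U_0=\Spec R$. The $j$-th centre is the section $s=e_j$, $y_{j-1,1}=\dots=y_{j-1,n}=0$ of $U_{j-1}$. The blow-up of $U_{j-1}$ along it is covered by $U_j$ and by charts $V_{j,1},\dots,V_{j,n}$, where $y_{j-1,i}$ generates the exceptional ideal on $V_{j,i}$. The later centres do not meet the $V_{j,i}$. So after $N-1$ blow-ups, our scheme is covered by $U_{N-1}$ and the $V_{j,i}$ with $j\leq N-1$.

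By (\ref{yeq}), the fixed ideal on $U_{N-1}$ is
$$P_{N-1}\cdot\big(s-e_N,\ y_{N-1,i}(\alpha_{N-1}+c_{N-1}y_{N-1,i})\ :\ 1\leq i\leq n\big).$$
Since $\alpha_{N-1}$ and $c_{N-1}$ are units, the second factor defines $2^n$ disjoint sections. On these, $P_{N-1}$ takes the non-zero value $P_{N-1}(e_N)$. This proves the claim on $U_{N-1}$.

\emph{Step 3: The charts $V_{j,i}$.} By symmetry we may take $i=1$. Put $\epsilon:=x_1-1$. Coordinates on $V_{j,1}$ are given by
$$y:=y_{j-1,1},\qquad \sigma:=\frac{s-e_j}{y}=\frac{P_j}{\epsilon},\qquad \eta_i:=\frac{x_i-1}{\epsilon}\quad(2\leq i\leq n).$$
Using (\ref{yeq}) and $\iota\epsilon=-\epsilon/x_1$, we obtain
\begin{align*}
\iota y-y&=-\epsilon\,(\alpha_{j-1}+c_{j-1}y)/(c_{j-1}x_1),\\
\iota\sigma-\sigma&=-\epsilon\,\sigma(\alpha_j\sigma+c_j),\\
\iota\eta_i-\eta_i&=\epsilon\,\eta_i(1-\eta_i)/x_i.
\end{align*}
If $j\leq N-2$, then $\alpha_j\sigma+c_j$ is a unit at all points above the origin, because $\alpha_j$ vanishes there. If $j=N-1$, it is a unit at the points where $\sigma$ vanishes, and the other points belong to $U_{N-1}$. So at every point which remains to be considered, the fixed ideal is
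$$\epsilon\cdot\big(\sigma,\ \alpha_{j-1}+c_{j-1}y,\ \eta_i(1-\eta_i)\ :\ 2\leq i\leq n\big).$$
Modulo $\sigma$ we have $s=e_j$ and $c_{j-1}=1$. The second factor therefore defines the disjoint sections $\sigma=0$, $y=-\alpha_{j-1}(e_j)$, $\eta_i\in\{0,1\}$. On them, $\epsilon=P_{j-1}y=-2$. This proves the claim.
\end{proof}

\section{Weights and the different}

Let $F$ be the function field of $A$, and let $F_0:=F^\iota$ be that of $\Kum(A)$. Choose a generator $\omega$ of $H^0(\sA,\Omega^g_{\sA/\Og_K})$. Its square is invariant under $\iota$, so we may regard $\omega^{\otimes2}$ as an element of $(\Omega^g_{F_0/K})^{\otimes 2}$.

A valuation $w$ of $F$ or $F_0$ is called \emph{divisorial} if its valuation ring $S$ is a discrete valuation ring which dominates $\Og_K$ and is essentially of finite type over it. We normalise it by $w(\pi)=1$, so that $w=\ord_S/\ord_S(\pi)$. Restrictions and extensions of divisorial valuations along $F_0\subseteq F$ are divisorial.

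Since $S$ is regular, it has an invertible canonical module over $\Og_K$; let $\omega_S$ be a generator. Writing $\omega^{\otimes 2}=b\,\omega_S^{\otimes2}$, we define the \emph{weight}
$$a(w):=\frac{\frac12\ord_S(b)+1}{\ord_S(\pi)}-1.$$
Up to normalisation, this is the weight function of \cite{MN}. Suppose that $w$ has a centre on a smooth $\Og_K$-scheme $\sY$ with the given function field, and let $b'$ be a local equation of $\dv_{\sY}(\omega^{\otimes2})$ at the centre. Then
\begin{equation}\label{weighteq}
a(w)=\lambda_{\sY}(w)+\tfrac12w(b'),
\end{equation}
where $\lambda_\sY(w)$ is the log discrepancy of $\ord_S$ with respect to the pair $(\sY,\sY_k)$, divided by $\ord_S(\pi)$. We have $\lambda_\sY(w)\geq0$, with equality only if the centre is a generic point of $\sY_k$ \cite[Corollary 2.11]{Kol}. In particular, $a(w)=\lambda_\sA(w)\geq 0$ for every divisorial valuation $w$ of $F$.

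For such a valuation, we define the \emph{logarithmic different} by
$$d(w):=\min_{f\in F^\times}w\Big(\frac{\iota f}{f}-1\Big)$$
if $\iota$ preserves $w$, and by $d(w):=0$ otherwise. If $d(w)>0$, then $\iota$ acts trivially on the residue field of $w$.

\begin{lemma}\label{differentlem}
Let $w$ be a divisorial valuation of $F$, and let $v$ be its restriction to $F_0$. Then $a(v)=a(w)-d(w)$.
\end{lemma}

\begin{proof}
Let $S_0\subseteq S$ be the two valuation rings. If $\iota$ does not preserve $w$, then this extension is \'etale and $a(v)=a(w)$.

Otherwise $S$ is free of rank $2$ over $S_0$, so $S=S_0[z]$ for some $z$. Let $e$ be the ramification index and put $\delta:=\ord_S(\iota z-z)$. We may take $\omega_S=(\iota z-z)^{-1}\omega_{S_0}$, which gives
$$a(w)-a(v)=\frac{\delta+1-e}{\ord_S(\pi)}.$$
For each $c\geq 0$, the elements $f$ with $\ord_S(\iota f/f-1)\geq c$ form a subgroup of $F^\times$, and for $c=\delta$ this subgroup contains $S^\times$. If $e=1$, then $S$ has an invariant uniformiser and $z$ is a unit, so the minimum of $\ord_S(\iota f/f-1)$ is $\delta$. If $e=2$, we can take $z$ to be a uniformiser, and the minimum is $\delta-1$.
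\end{proof}

If $w$ is centred at the origin of $\sA_k$, it extends by continuity to $R$. The next lemma bounds its weight in terms of the special fibre alone.

\begin{lemma}\label{adjunctionlem}
Write $R=\Og_K[[x_1,\dots,x_g]]$. Let $h_1,\dots,h_g\in R$ satisfy $h_j\equiv x_j^{N_j}\bmod\pi$ for positive integers $N_j$, and let $t_1,\dots,t_g\in\Q_{\geq0}$. For every divisorial valuation $w$ of $F$ centred at the origin of $\sA_k$, there is an $f\in R$ such that
$$f\equiv\prod_j x_j^{\lfloor t_jN_j\rfloor}\bmod \pi\qquad\text{and}\qquad a(w)+w(f)\geq\sum_jt_jw(h_j).$$
\end{lemma}

\begin{proof}
Put $D:=\dv(\pi)$ and $\Delta:=\sum_jt_j\dv(h_j)$ on $\Spec R$. Choose a proper birational morphism $\mu\colon Y\to\Spec R$, with $Y$ normal, on which $w$ corresponds to an exceptional prime divisor. By \cite[Theorems A and B]{MSTWW}, there are an ideal $\mathfrak a\subseteq R$ (the adjoint ideal) and a big Cohen--Macaulay algebra $C$ over the absolute integral closure of $R/\pi$ such that
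$$\mathfrak a\subseteq\mu_\ast\Og_Y\big(\lceil K_Y-\mu^\ast(K_R+D+\Delta)+D'\rceil\big)\qquad\text{and}\qquad\mathfrak a\cdot(R/\pi)=\tau_C(R/\pi,\Delta|_D).$$
Here $D'$ is the strict transform of $D$, and $\tau_C$ is the test ideal with respect to $C$. By the inclusion, every $f\in\mathfrak a$ satisfies the required inequality.

It remains to compute $\tau_C$. By definition, it is the annihilator of the kernel of the map $H^g_\m(R/\pi)\to H^g_\m(C)$ given by multiplication by $\prod_j x_j^{t_jN_j}$. For suitable $m$, this map factors through the top local cohomology of $k[[x_1^{1/m},\dots,x_g^{1/m}]]$. The latter injects into $H^g_\m(C)$, because the $x_j^{1/m}$ form a regular sequence on $C$. The monomials with exponents in $[0,1)$ are a basis of this ring over $R/\pi$. Hence the kernel is that of multiplication by $\prod_jx_j^{\lfloor t_jN_j\rfloor}$, and this monomial generates $\tau_C$.
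\end{proof}

\section{An obstruction to good reduction}\label{obstructionsec}

In this section we assume that $g\geq3$. Let $I\subseteq R$ be the fixed ideal, that is, the ideal of $\sA[2]$. By the structure theorem for finite connected group schemes over a perfect field \cite[Section 14.4]{Wat}, we can choose functions $x_1,\dots,x_g$ near the origin of $\sA_k$ such that $R=\Og_K[[x_1,\dots,x_g]]$ and
\begin{equation}\label{structureeq}
I\cdot(R/\pi)=(x_1^{N_1},\dots,x_g^{N_g}),\qquad N_1\geq\dots\geq N_g\geq2,\qquad N_1\cdots N_g=2^{2g-r}.
\end{equation}
The $N_j$ are powers of $2$. They are at least $2$ because $\sA_k[2]$ has the same tangent space as $\sA_k$.

\subsection{Two inequalities}

The first inequality holds without any assumption on the reduction of $\Kum(A)$.

\begin{proposition}\label{lowerprop}
Every divisorial valuation $w$ of $F$ satisfies $a(w)\geq d(w)$.
\end{proposition}

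\begin{proof}
We may assume that $d(w)>0$. The centre of $w$ on $\sA$ then lies in $\sA_k[2]$, and after a translation it is the origin. We first check that
\begin{equation}\label{Neq}
\frac1{N_i}+\sum_{j=1}^g\frac1{N_j}\geq1\qquad\text{for all }i.
\end{equation}
Since $N_1\cdots N_g\leq 4^g$, the inequality of arithmetic and geometric means gives $\sum_j1/N_j\geq g/4$, which settles the case $g\geq4$. If $g=3$, then either $N_2=N_3=2$, or $(N_1,N_2,N_3)$ is one of $(4,4,2)$, $(8,4,2)$ and $(4,4,4)$. In each case (\ref{Neq}) holds.

Choose $h_j\in I$ with $h_j\equiv x_j^{N_j}\bmod\pi$, and let $0<t<1$ be rational. Fix $i$. By (\ref{Neq}), there are rational numbers $t_j\geq0$ with sum $t$ such that $t_iN_i<2$, and $t_jN_j<1$ for $j\neq i$. Apply Lemma \ref{adjunctionlem}, and multiply the resulting element by $x_i$ if it is a unit. We obtain $f_i\in R$ with
$$f_i\equiv x_i\bmod\pi,\qquad a(w)+w(f_i)\geq t\,w(I).$$
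Now $R=\Og_K[[f_1,\dots,f_g]]$, so the elements $\iota f_i-f_i$ generate $I$. Therefore
$$w(I)\geq d(w)+\min_iw(f_i).$$
Taking an index $i$ which attains the minimum, we find $a(w)\geq d(w)-(1-t)w(I)$. Now let $t$ tend to $1$.
\end{proof}

The existence of a smooth model forces a much stronger inequality.

\begin{proposition}\label{necessaryprop}
Suppose that some smooth proper $K$-variety $X$ birational to $\Kum(A)$ has good reduction. Then every divisorial valuation $w$ of $F$ with $d(w)>0$ satisfies
$$a(w)>(g-1)\,d(w).$$
\end{proposition}

\begin{proof}
Let $\sX$ be a smooth proper model of $X$. Until Step 4, we assume that $\sX$ is a scheme.

\emph{Step 1: The generic fibre.} Let $B\subseteq X$ be the reduced branch divisor of $F/F_0$. We claim that $\dv_X(\omega^{\otimes2})\geq(g-2)B$. Let $Z$ be a prime divisor of $X$, and let $Z'$ be a prime divisor above it in the normalisation of $X$ in $F$. As $A$ is smooth and proper, $\ord_{Z'}(\omega)\geq c-1$, where $c$ is the codimension of the centre of $Z'$ on $A$. If $Z\not\subseteq B$, this gives $\ord_Z(\omega^{\otimes 2})=2\ord_{Z'}(\omega)\geq0$. If $Z\subseteq B$, then $\iota$ acts trivially on $Z'$, so the centre lies in $A[2]$ and $c=g$. In this case the Hurwitz formula gives $\ord_Z(\omega^{\otimes2})=\ord_{Z'}(\omega)-1\geq g-2$.

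\emph{Step 2: The special fibre.} The scheme $\sX_k$ is smooth and connected. Let $v_1$ be the corresponding valuation of $F_0$. By Step 1,
$$\dv_{\sX}(\omega^{\otimes2})=H+m\sX_k,$$
where $m\in\Z$, the divisor $H$ is horizontal, and $H\geq(g-2)\overline B$. For every divisorial valuation $v$ of $F_0$, formula (\ref{weighteq}) reads
\begin{equation}\label{modeleq}
a(v)=\lambda_\sX(v)+\tfrac12v(H)+\tfrac m2.
\end{equation}
So $v_1$ is the only divisorial valuation of $F_0$ at which $a$ attains its minimum, and this minimum is $m/2$.

On the other hand, $a\geq0$ on $F_0$ by Lemma \ref{differentlem} and Proposition \ref{lowerprop}. Let $w_0$ be the valuation of $F$ defined by $\sA_k$, and let $v_0$ be its restriction to $F_0$. We have $a(w_0)=0$, and $d(w_0)=0$ because $\iota$ acts non-trivially on $\sA_k$. Thus $a(v_0)=0$. We conclude that $v_1=v_0$ and $m=0$. In particular, the extension $F/F_0$ is \'etale at the generic point of $\sX_k$.

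\emph{Step 3: Bounding the different.} Let $w$ be as in the statement, let $v$ be its restriction to $F_0$, and let $\Og$ be the local ring of $\sX$ at the centre of $v$. As $\Og$ is factorial, $F=F_0(\sqrt b)$ for a square-free element $b\in\Og$. By Step 2, $\pi$ does not divide $b$, so $b$ is a local equation of $\overline B$.

We show that $b$ is a square modulo $4\Og$. The integral closure of $\Og_{(\pi)}$ in $F$ has the form $\Og_{(\pi)}[y]$ with $y-\iota y$ a unit. Hence $\sqrt b=\gamma(y-\iota y)$ for some $\gamma\in\Og_{(\pi)}^\times$, and the element $t:=\gamma(y+\iota y)$ satisfies $b\equiv t^2\bmod4\Og_{(\pi)}$. Suppose that
$$t=c+\pi^jt',\qquad c\in\Og,\quad t'\in\Og_{(\pi)},\quad 0\leq j<\ord_\pi(2);$$
this is certainly possible for $j=0$. Then $(b-c^2)/\pi^{2j}$ lies in $\Og_{(\pi)}\cap\Og[1/\pi]=\Og$, and it is congruent to $t'^2$ modulo $\pi$. Since $\Og/\pi$ is normal, the class of $t'$ lies in $\Og/\pi$. We can therefore increase $j$ by one. By induction we reach $t\in c+2\Og_{(\pi)}$ with $c\in \Og$, and then $b\equiv c^2\bmod4\Og$.

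It follows that $z:=(c+\sqrt b)/2$ is integral over $\Og$. Hence $w(z)\geq0$, and
$$d(w)\leq w(\iota z-z)-w(z)\leq\tfrac12v(b).$$
As $d(w)>0$, we have $v\neq v_0$, so $\lambda_\sX(v)>0$. Lemma \ref{differentlem} and (\ref{modeleq}) now give
$$a(w)-d(w)=a(v)>\tfrac12v(H)\geq\tfrac{g-2}2\,v(b)\geq(g-2)\,d(w).$$

\emph{Step 4: Algebraic spaces.} If $\sX$ is only an algebraic space, it is still a scheme near the generic point of $\sX_k$, so $v_1$ is defined. Let $S_0$ be the ring of a divisorial valuation $v$ of $F_0$. By properness we have a morphism $\Spec S_0\to\sX$. After an \'etale local extension $S_0\subseteq S_0'$, it lifts to a connected scheme $U$ which is \'etale over $\sX$ and has the same function field as $S_0'$. This extension does not change the weight, so (\ref{modeleq}) holds when its right-hand side is computed on $U$.

If $S$ is the ring of an extension $w$ of $v$ with $d(w)>0$, then the residue field extension of $S_0\subseteq S$ is purely inseparable. Thus $S\otimes_{S_0}S_0'$ is a discrete valuation ring, with the same weight and logarithmic different as $S$. Step 3 can therefore be carried out on $U$.
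\end{proof}

\subsection{Valuations with large different}

\begin{proposition}\label{violationprop}
If $r\leq g-2$, then there is a divisorial valuation $w$ of $F$ with $d(w)>0$ and $a(w)\leq(g-1)\,d(w)$.
\end{proposition}

\begin{proof}
Let $\Delta_i\in k[[x_1,\dots,x_g]]$ be the reduction of $\iota x_i-x_i$ modulo $\pi$. These power series generate the ideal in (\ref{structureeq}). We shall find positive integers $\rho_1=1,\rho_2,\dots,\rho_g$ and $D$ such that
\begin{equation}\label{goaleq}
\sum_i\rho_i=(g-1)D\qquad\text{and}\qquad\ord\Delta_i\geq\rho_i+D\quad\text{for all }i,
\end{equation}
where $\ord$ is the order function giving $x_i$ the weight $\rho_i$.

Let us first see why this suffices. Give $\pi$ an integer weight $m\geq D+\max_i\rho_i$. We obtain a monomial valuation $\ord$ on $R$. The valuation $w:=\ord/m$ of $F$ is divisorial, and $a(w)=\sum_i\rho_i/m$. By the choice of $m$, we have $\ord(\iota x_i-x_i)\geq\rho_i+D$ in $R$. Expanding in monomials, we get $\ord(\iota f-f)\geq\ord(f)+D$ for all $f\in R$. Hence $\iota$ preserves $w$ and $d(w)\geq D/m$, as required.

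\emph{Case 1: $N_2\geq4$.} Take $\rho=(1,1,2,\dots,2)$ and $D=2$. Every element of the ideal in (\ref{structureeq}) has order at least $4$, so (\ref{goaleq}) holds.

\emph{Case 2: $N_2=\dots=N_g=2$.} Then $N_1=2^{g-r+1}\geq8$. Let $\m$ be the maximal ideal of $R/\pi$, and let $W$ be the $k$-span of $x_2,\dots,x_g$. For each linear form $l$ in the $x_i$, there is a unique $\theta(l)\in W$ with
$$\iota l-l\equiv\theta(l)^2\bmod\m^3.$$
The map $\theta$ is semilinear. Its image is all of $W$, because the $\Delta_i$ generate the ideal in (\ref{structureeq}).

The identity $P=\iota P+[2]P$ in the formal group shows that $\iota l-l\equiv[2]^\ast l\bmod\m^3$. Since $[2]$ is the composition of Frobenius and Verschiebung, $\theta$ is the semilinear map induced by Verschiebung on the cotangent space of $\sA_k$. The high iterates of this map have rank $r$. As $r<\dim W$, we have $\theta(W)\neq W$. After a linear change of the variables $x_2,\dots,x_g$, which preserves (\ref{structureeq}), we may assume that
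$$\theta(W)\subseteq W':=kx_3+\dots+kx_g.$$
Then necessarily $\theta(x_1)\notin W'$.

Take $\rho=(1,2,3,\dots,3)$ and $D=3$. The only monomials of order less than $6$ in the ideal in (\ref{structureeq}) are $x_2^2$ and $x_1x_2^2$, of orders $4$ and $5$. The first does not occur in $\Delta_i$ for $i\geq2$, because $\theta(x_i)\in W'$. So (\ref{goaleq}) will follow once we show that the coefficient $\gamma_i$ of $x_1x_2^2$ in $\Delta_i$ vanishes.

Since $\iota$ is an involution and $k$ has characteristic $2$, we have $\iota\Delta_i=\Delta_i$. Let $C_i$ be the cubic part of $\Delta_i$. The homogeneous part of degree $4$ of $\iota\Delta_i-\Delta_i$ is
$$\theta(\theta(x_i))^4+\sum_{j=1}^g\frac{\partial C_i}{\partial x_j}\,\theta(x_j)^2,$$
so this polynomial is zero. Set all variables other than $x_2$ equal to zero. The linear forms in $W'$ vanish, and only the term with $j=1$ survives. It equals $\gamma_ix_2^4$ times a non-zero constant, because $\theta(x_1)\in W\setminus W'$. Hence $\gamma_i=0$.
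\end{proof}

\noindent\textbf{Remark.} The assumption $g\geq3$ enters through (\ref{Neq}). For an Abelian surface with supersingular reduction this inequality fails. Accordingly, the special fibres of the smooth models constructed in \cite{Mat} are not birational to $\sA_k/\iota$. Step 2 in the proof of Proposition \ref{necessaryprop} shows that this cannot happen in higher dimension.

\section{Good reduction of Kummer varieties}

We now drop the assumptions on $A$ and assemble the preceding results. Since $k$ is algebraically closed, a representation of $\Gal(\overline K/K)$ is unramified precisely when it is trivial. The following lemma is standard (compare \cite{LS} for $g=2$).

\begin{lemma}\label{cohomlem}
Let $A$ be an Abelian variety of dimension $g\geq2$ over $K$. Then $H^2(\Kum(A)_{\overline K},\Q_\ell)$ is unramified if and only if all points of $A[2]$ are $K$-rational and some quadratic twist of $A$ has good reduction.
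\end{lemma}

\begin{proof}
The representation in question is the direct sum of $\bigwedge^2H^1(A_{\overline K},\Q_\ell)$ and a Tate twist of the permutation representation on $A[2](\overline K)$. An automorphism of a vector space of dimension at least $3$ acts trivially on the exterior square if and only if it equals $\pm1$. So the first summand is unramified if and only if the Galois group acts on $H^1$ through a character of order at most $2$. By \cite[Theorem 1]{ST}, this means that a quadratic twist of $A$ has good reduction.
\end{proof}

\begin{theorem}\label{mainthm}
Let $A$ be an Abelian variety of dimension $g\geq3$ over $K$. The following are equivalent:\\
(i) $\Kum(A)$ is the generic fibre of a smooth projective $\Og_K$-scheme;\\
(ii) $\Kum(A)$ has good reduction;\\
(iii) $H^2(\Kum(A)_{\overline K},\Q_\ell)$ is unramified and $r(A)\geq g-1$.\\[1ex]
The following are equivalent as well:\\
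(iv) $\Kum(A)$ has potentially good reduction;\\
(v) over some finite extension $K'$ of $K$, there is a smooth proper variety which is birational to $\Kum(A)_{K'}$ and has good reduction;\\
(vi) $A$ has potentially good reduction and $r(A)\geq g-1$.
\end{theorem}

\begin{proof}
The implications (i) $\Rightarrow$ (ii) and (iv) $\Rightarrow$ (v) are trivial. A quadratic twist changes neither $\Kum(A)$, nor $A[2]$, nor $r(A)$. So (iii) $\Rightarrow$ (i) follows from Lemma \ref{cohomlem} and Proposition \ref{existenceprop}. Applying that proposition over a finite extension of $K$ gives (vi) $\Rightarrow$ (iv).

Assume (v), and call the variety $X$. After enlarging $K$, we may assume that $K'=K$. Choose a smooth proper variety $Y$ with birational morphisms to both $X$ and $\Kum(A)$. The space $H^2(Y_{\overline K},\Q_\ell)$ is spanned by the image of the unramified representation $H^2(X_{\overline K},\Q_\ell)$ and the classes of finitely many exceptional divisors. It therefore becomes unramified over a finite extension, and so does its subrepresentation $H^2(\Kum(A)_{\overline K},\Q_\ell)$. By Lemma \ref{cohomlem}, we may enlarge $K$ once more so that $A$ has good reduction and all points of $A[2]$ are $K$-rational. If we had $r(A)\leq g-2$, then Propositions \ref{necessaryprop} and \ref{violationprop} would contradict each other. This proves (vi).

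Finally, (ii) implies the first half of (iii) by smooth and proper base change, and the second half by the implication (v) $\Rightarrow$ (vi).
\end{proof}

Over an absolutely unramified base, the criterion becomes purely cohomological.

\begin{corollary}\label{unramcor}
Suppose that $2$ is a uniformiser of $\Og_K$, and let $A$ be an Abelian variety of dimension $g\geq3$ over $K$. Then $\Kum(A)$ has good reduction if and only if $H^2(\Kum(A)_{\overline K},\Q_\ell)$ is unramified.
\end{corollary}

\begin{proof}
Suppose that the representation is unramified. After twisting, $A$ extends to an Abelian scheme $\sA$, and $A[2]$ is constant. Taking schematic closures, we obtain a filtration of $\sA[2]$ whose graded pieces are finite flat of order $2$. Since $2$ is a uniformiser, each of them is $\Z/2\Z$ or $\mu_2$ by \cite[Theorem 2]{TO}. Hence $\sA_k$ is ordinary, and Theorem \ref{mainthm} applies.
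\end{proof}

We close with a global application. Schoof \cite{Scho} has shown that there is no non-zero Abelian variety with everywhere good reduction over $\Q(\zeta_7)$. Hence there is none over its subfield $\Q(\sqrt{-7})$. Kummer varieties behave differently.

\begin{corollary}
For every $g\geq3$, there is a smooth projective scheme over $\Z[\frac{1+\sqrt{-7}}2]$ whose generic fibre is a Kummer variety of dimension $g$.
\end{corollary}

\begin{proof}
Let $L:=\Q(\sqrt{-7})$, let $E$ be the elliptic curve $y^2+xy=x^3-x^2-2x-1$ over $L$, and put $A:=E^g$. The curve $E$ has discriminant $-7^3$ and $c_4=105$. So it has good reduction away from $\mathfrak l:=(\sqrt{-7})$, and its quadratic twist by $\sqrt{-7}$ has good reduction at $\mathfrak l$. Its reduction above $2$ is ordinary. Its $2$-division polynomial $(x-2)(4x^2+5x+2)$ splits over $L$.

Over $\Og_L[1/7]$, blow up the $2$-torsion sections of the Abelian scheme extending $A$ in any order, and divide by $\iota$. The result is smooth. At odd primes this is clear, since the sections are disjoint there. At the primes above $2$ it follows from Proposition \ref{existenceprop} by flat base change. Near $\mathfrak l$, apply the same construction to the twist of $A$. The two models glue to a smooth proper model of $\Kum(A)$ over $\Og_L$.

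To see that it is projective, let $H$ be the pull-back to $\Kum(A)$ of an ample class on $A/\iota$, and let $E_1,E_2,\dots$ be the exceptional divisors in the chosen order. For rational numbers $1\gg m_1\gg m_2\gg\dots>0$, the class $H-\sum_im_iE_i$ extends to a relatively ample class on each of the two models, and hence on their union.
\end{proof}

\end{document}
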